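\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\def\Id{\mathrm{Id}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}

\begin{document}

\title[Shadowing, the Perron property and amenability]{Shadowing, the Perron property and amenability for linear equations on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperbolic convolution equation on a countable group has a bounded solution for every bounded right-hand side, and is therefore shadowable. The converse has been established for special classes of groups and is false for free groups. We prove that bounded solvability implies hyperbolicity for all square systems exactly when the group is amenable. In dual terms, for each $1\le p<2$, a group $G$ is amenable if and only if every square matrix over $\ell^1(G)$ which is bounded below on $\ell^p$ is invertible there. On amenable groups we allow recurrent variable coefficients, and we show that finitely presented algebraic actions with finite entropy and the shadowing property are expansive. An example on a solvable group shows that underdetermined systems behave differently.
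\end{abstract}

\maketitle

\section{Introduction}

This paper deals with systems of linear equations whose unknown is a function on a countable group~$G$, and with the question of when shadowing forces such a system to be hyperbolic. A system is shadowable if its approximate solutions are uniformly close to exact ones. It has the Perron property if every bounded right-hand side produces a bounded solution, and it is hyperbolic if this solution is also unique. For first order difference equations on $G=\Z$, hyperbolicity in this sense is equivalent to an exponential dichotomy~\cite[Theorem~7.6.5]{Henry}. Precise formulations are given in Definitions~\ref{perron}--\ref{action} in Sec.~\ref{sec: main}.

Hyperbolicity implies the other two properties. For linear delay differential equations with bounded coefficients, the converse was proved by Backes, Dragi\v cevi\'c and Pituk~\cite{BDP}. Their idea is that shadowing gives the Perron property, and that the Perron property gives hyperbolicity as soon as the obstruction is known to be finite dimensional. They obtain this finiteness from the compactness of the solution operator and a lemma of Sch\"affer~\cite{Schaffer}. For band-dominated operators on~$\Z$, a related principle is due to Seidel~\cite{Seidel}; see also~\cite{DGLST}.

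On a general group there is no direction of time and no solution operator, and the problem has been studied in its dual form. A convolution operator is onto $\ell^\infty$ precisely when its transpose is bounded below on~$\ell^1$. Choi~\cite{Choi2} considered the problem of deciding when a convolution operator which is bounded below on $\ell^p(G)$ must be invertible. He showed that this is always so for $p=2$, obtained partial results for other exponents on amenable groups, and recorded a counterexample of Willis on the free group. For operators of finite range on groups of polynomial growth, the work of Tessera~\cite{Tessera} reduces every exponent to $p=2$. This reduction does not extend to all amenable groups, since $\ell^1(G)$ is not symmetric when $G$ contains a free subsemigroup on two generators~\cite{Jenkins}. As far as we know, two cases have remained open: the exponent $p=1$ on a general amenable group, and nonamenable groups without free subgroups. We settle the first, and we settle the second for systems of equations. The result is that the Perron property implies hyperbolicity for all square systems if and only if $G$ is amenable.

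The same question arises for actions of $G$ by automorphisms of compact abelian groups. A toral automorphism has the shadowing property if and only if it is expansive. Meyerovitch~\cite{Mey} proved that every expansive principal algebraic action of a countable group has the shadowing property. For amenable groups we prove the converse, and we do so for all finitely presented algebraic actions with finite entropy.

Our positive results follow the plan of~\cite{BDP}. We pass from shadowing to the Perron property, and we apply the latter to the small right-hand sides produced by cutting off a solution. Compactness is replaced by the fact that the solutions on a F\o lner set form a space whose dimension is of the order of the boundary. Counts of this kind are familiar from the Garden of Eden theorem for linear cellular automata~\cite{CC} and from the theory of $\ell^p$ dimension~\cite{Gournay}. The counterexamples on nonamenable groups are equivariant versions of expander codes over the reals~\cite{SS}, \cite{GLW}. They can be viewed as analytic counterparts of the algebraic examples of Bartholdi~\cite{Bartholdi}.

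Section~\ref{sec: main} contains the definitions, the statements and a discussion of the hypotheses. The main theorem is proved in Sec.~\ref{sec: proof}, and the remaining theorems in Sec.~\ref{sec: rest}.

\section{Main results}\label{sec: main}

Let $G$ be a countably infinite group with identity~$e$. For $1\le q\le\infty$, let $\ell^q(G,\R^d)$ be the usual space of $\R^d$-valued functions on $G$, with norm $\|\cdot\|_q$. The symbol $|\cdot|$ denotes a norm on $\R^d$, the induced norm of a matrix, or the cardinality of a set. The translate of a function $x$ by $h\in G$ is $(hx)(g)=x(h^{-1}g)$. Recall that $G$ is \emph{amenable} if it has a \emph{F\o lner sequence}, that is, a sequence of nonempty finite sets $F_k$ with $|F_ks\setminus F_k|/|F_k|\to0$ for each $s\in G$.

We study the equation
\begin{equation}\label{LE}
(Ax)(g):=\sum_{s\in G}a_s(g)\,x(gs)=0,\qquad g\in G,
\end{equation}
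where the $a_s(g)$ are real $m\times d$ matrices such that
\begin{equation}\label{bc}
\sum_{s\in G}\sup_{g\in G}|a_s(g)|\le M
\end{equation}
for some $M\ge1$. Thus $A\colon\ell^q(G,\R^d)\to\ell^q(G,\R^m)$ has norm at most~$M$. Complex coefficients are included by identifying $\mathbb C^d$ with $\R^{2d}$.

Eq.~\eqref{LE} is \emph{square} if $m=d$, and it has \emph{finite range} if $a_s\equiv0$ for all but finitely many~$s$. It is \emph{autonomous} if the $a_s$ do not depend on~$g$. In that case $A$ is a matrix over the convolution algebra $\ell^1(G)$, and so is its transpose
\[
(A^\top z)(g)=\sum_{s\in G}a_s^\top z(gs^{-1}).
\]
Finally, an equation of finite range is \emph{nondegenerate} if its scalar equations are linearly independent.

\begin{definition}\label{perron}
Eq.~\eqref{LE} has the \emph{Perron property in $\ell^q$} if $A$ maps $\ell^q(G,\R^d)$ onto $\ell^q(G,\R^m)$. It is \emph{hyperbolic in $\ell^q$} if this map is bijective.
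\end{definition}

By the open mapping theorem, the Perron property provides a number $C>0$ such that every $z$ has a preimage of norm at most $C\|z\|_q$. We call $C$ a \emph{Perron constant}.

\begin{definition}\label{shadow}
An equation~\eqref{LE} of finite range is \emph{shadowable} if to every $\epsilon>0$ there corresponds $\delta>0$ such that every $y\colon G\to\R^d$ with $\|Ay\|_\infty\le\delta$ satisfies $\|y-x\|_\infty\le\epsilon$ for some solution $x$ of~\eqref{LE}. Neither $x$ nor $y$ is required to be bounded.
\end{definition}

The Perron property in $\ell^\infty$ implies shadowing with $\epsilon=C\delta$, that is, Hyers--Ulam stability. Indeed, one can take $x=y-u$, where $Au=Ay$ and $\|u\|_\infty\le C\delta$.

\begin{definition}\label{recurrent}
The coefficients of Eq.~\eqref{LE} are \emph{recurrent} if, for every finite $E\subset G$ and every $\epsilon>0$, the set
\[
H=\{h\in G: |a_s(hg)-a_s(g)|\le\epsilon\text{ for all }g,s\in E\}
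\]
satisfies $G=HK$ for some finite $K\subset G$.
\end{definition}

Constant, periodic and almost periodic coefficients are recurrent. The following is the main theorem of the paper.

\begin{theorem}\label{T1}
Let $G$ be amenable, and let Eq.~\eqref{LE} be square with recurrent coefficients.
\begin{enumerate}
\item[(a)] If $1\le q\le\infty$ and the equation has the Perron property in $\ell^q$, then it is hyperbolic in $\ell^q$.
\item[(b)] If the equation has finite range and is nondegenerate and shadowable, then it is hyperbolic in $\ell^\infty$.
\end{enumerate}
\end{theorem}

On every other group the conclusion fails.

\begin{theorem}\label{T2}
Let $G$ be nonamenable and $2<q\le\infty$.
\begin{enumerate}
\item[(a)] There are integers $n<d$ and an autonomous operator of finite range with integer coefficients which maps $\ell^q(G,\R^n)$ onto $\ell^q(G,\R^d)$.
\item[(b)] There is a square autonomous equation~\eqref{LE} of finite range with integer coefficients which has the Perron property in $\ell^q$ and a nonzero solution in $\ell^q$. Moreover, both $A$ and $A^\top$ are nondegenerate.
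\end{enumerate}
\end{theorem}

We turn to group actions. Suppose that Eq.~\eqref{LE} is autonomous, has finite range and has integer coefficients. With $\T=\R/\Z$, the set
\[
X_A=\{x\in(\T^d)^G: Ax=0\}
\]
is a compact abelian group on which $G$ acts by translations. These are the \emph{finitely presented algebraic actions}; the case $m=d=1$ gives the \emph{principal} ones. In this context $|\cdot|$ is the maximum norm on $\R^d$ or the induced distance from $0$ on~$\T^d$. We fix numbers $w_g>0$ with sum~$1$ and use the metric
\[
D(x,x')=\sum_{g\in G}w_g|x(g)-x'(g)|.
\]
The following notions do not depend on this choice; see~\cite{Mey}.

\begin{definition}\label{action}
The action on $X_A$ is \emph{expansive} if $\inf_{x\ne0}\sup_{g}D(gx,0)>0$. It has the \emph{shadowing property} if to every $\epsilon>0$ there correspond a finite set $W\subset G$ and $\delta>0$ such that, whenever a family $(x_g)_{g\in G}$ in $X_A$ satisfies
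\begin{equation}\label{po}
D(sx_g,x_{sg})\le\delta,\qquad s\in W,\ g\in G,
\end{equation}
there is $x\in X_A$ with $D(gx,x_g)\le\epsilon$ for all $g\in G$.
\end{definition}

\begin{theorem}\label{T3}
Let $G$ be amenable.
\begin{enumerate}
\item[(a)] If the action on $X_A$ has the shadowing property, then it is expansive or has infinite topological entropy.
\item[(b)] If Eq.~\eqref{LE} is square and nondegenerate, then the shadowing property of the action, its expansivity, and the hyperbolicity of Eq.~\eqref{LE} in $\ell^\infty$ are equivalent.
\end{enumerate}
\end{theorem}

Together, Theorems~\ref{T1}--\ref{T3} characterize amenability.

\begin{theorem}\label{T4}
Let $1\le p<2$ and $1/p+1/q=1$. Each of the following conditions implies all the others:
\begin{enumerate}
\item[(i)] $G$ is amenable;
\item[(ii)] every square autonomous equation with the Perron property in $\ell^q$ is hyperbolic in $\ell^q$;
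\item[(iii)] every $d\times d$ matrix over $\ell^1(G)$ which is bounded below on $\ell^p(G,\R^d)$ is invertible on this space, for every $d$;
\item[(iv)] no matrix over $\ell^1(G)$ maps $\ell^q(G,\R^n)$ onto $\ell^q(G,\R^d)$ with $n<d$;
\item[(v)] whenever $A$ is square and nondegenerate and the action on $X_A$ has the shadowing property, this action is expansive.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R1}
For $p=1$, Theorem~\ref{T4} shows that on an amenable group the spectrum of every $f\in\ell^1(G)$, acting on $\ell^1(G)$, consists of approximate eigenvalues. This is the endpoint case of the problem in~\cite{Choi2}. For autonomous equations and $1<q<\infty$, Theorem~\ref{T1}(a) overlaps with the results of that paper, and we claim no novelty there. The size $d$ in Theorem~\ref{T2} depends on $G$ and~$q$. We do not know whether $d=1$ is possible in part~(b) for every nonamenable group.
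\end{remark}

\begin{remark}\label{R2}
The hypotheses above are needed. The zero operator is shadowable, so nondegeneracy cannot be dropped from Theorem~\ref{T1}(b). As for recurrence, consider $x(k+1)=b(k)x(k)$ on $\Z$, where $b(k)=2$ for $k<0$ and $b(k)=1/2$ for $k\ge0$. Solving the nonhomogeneous equation in both directions from $x(0)=0$ gives the Perron property in $\ell^\infty$, but $2^{-|k|}$ is a bounded solution.

Finally, for $q\le2$ condition~(ii) holds on every group. Indeed, $A$ then has dense range in $\ell^2$, so it is injective on $\ell^2\supset\ell^q$ because the matrix algebras over the group von Neumann algebra are finite.
\end{remark}

A square autonomous equation which is hyperbolic in $\ell^\infty$ has a Green's function, that is, an inverse matrix over $\ell^1(G)$. One might expect that, on an amenable group, an underdetermined equation with the Perron property still has a right inverse of this kind. Our last result shows that this is false.

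\begin{theorem}\label{T5}
There are a finitely generated solvable group $G$ and an autonomous operator $T\colon\ell^1(G,\R)\to\ell^1(G,\R^4)$ of finite range with integer coefficients which is bounded below and has no bounded linear left inverse. Consequently, the equation $T^\top x=0$ has the Perron property in $\ell^\infty$, but $T^\top$ has no right inverse over $\ell^1(G)$.
\end{theorem}

\begin{remark}\label{R3}
The range of $T$ is an uncomplemented copy of $\ell^1$ in $\ell^1$. The existence of such subspaces is a theorem of Bourgain~\cite{Bourgain}; the point here is that the embedding is a convolution operator on an amenable group.

Host and Parreau~\cite{HP} proved that, on an abelian group, a measure whose convolution operator on $L^1$ has closed range is the product of an idempotent and an invertible measure. Theorem~\ref{T5} shows that this does not extend to solvable groups. Let $\Delta$ be the product of two dihedral groups of order~$8$. Then $M_4(\R)$ is a direct summand of $\R\Delta$, so $M_4(\ell^1(G))$ is a direct summand of $\ell^1(G\times\Delta)$. The matrix $f$ with first column $T$ and all other columns zero generates a closed right ideal. If $f$ were the product, in either order, of an idempotent and an invertible element~$\nu$, then $f\nu^{-1}f=f$. As $T$ is injective, the first row of the $M_4$-component of $\nu^{-1}$ would be a left inverse of~$T$.
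\end{remark}

\section{Proof of the main theorem}\label{sec: proof}

The proof of Theorem~\ref{T1} rests on four observations:
\begin{itemize}
\item Shadowing implies the Perron property, and the latter survives the truncation of $A$ to an operator of finite range.
\item For a square equation with the Perron property, the solutions on a F\o lner set $F$ form a space of dimension $o(|F|)$.
\item A nonzero solution can be cut off to a finitely supported approximate solution, and recurrence yields disjoint copies of it at a positive proportion of the points of~$F$.
\item The Perron property turns every linear combination of these copies into an exact solution. This produces more solutions than the dimension count allows.
\end{itemize}

We begin with three standard lemmas, whose short proofs are included.

\begin{lemma}\label{pert}
Let $B$ and $B'$ be bounded operators between two Banach spaces. If $B$ is onto with Perron constant $C$ and $\|B-B'\|\le1/(2C)$, then $B'$ is onto with Perron constant $2C$.
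\end{lemma}

\begin{proof}
Given $z_0$, choose recursively $u_j$ with $Bu_j=z_j$ and $\|u_j\|\le C\|z_j\|$, and put $z_{j+1}=(B-B')u_j$. Then $\|z_j\|\le2^{-j}\|z_0\|$ and $B'u_j=z_j-z_{j+1}$. Hence $u=\sum_ju_j$ satisfies $B'u=z_0$ and $\|u\|\le2C\|z_0\|$.
\end{proof}

\begin{lemma}\label{vol}
Let $Y$ and $N$ be subspaces of a finite dimensional real normed space. If every $y\in Y$ lies within $\|y\|/8$ of $N$, then $\dim Y\le4\dim N$.
\end{lemma}

\begin{proof}
Take a maximal subset of the unit ball of $Y$ whose points have mutual distances greater than $1/2$. The closed balls of radius $1/2$ around these points cover the unit ball, so there are at least $2^{\dim Y}$ of them. Replace each point by a point of $N$ at distance at most $1/8$. The new points have norm at most $9/8$ and mutual distances greater than $1/4$. The balls of radius $1/8$ around them in $N$ are disjoint and lie in the ball of radius $10/8$. Comparing volumes, we get $2^{\dim Y}\le10^{\dim N}\le 2^{4\dim N}$.
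\end{proof}

\begin{lemma}\label{pack}
Let $(F_k)$ be a F\o lner sequence, let $E\subset G$ be finite and nonempty, and let $G=HK$ with $K$ finite. There are $J\subset H$ and $c>0$ such that the sets $hE$, $h\in J$, are pairwise disjoint and
\[
J_k:=\{h\in J: hE\subset F_k\}
\]
satisfies $|J_k|\ge c|F_k|$ for all large~$k$.
\end{lemma}

\begin{proof}
Let $J\subset H$ be maximal with the disjointness property. Then $H\subset JEE^{-1}$, so $G=JL$ with $L=EE^{-1}K$. For large $k$, at least half of the points $g\in F_k$ satisfy $gL^{-1}E\subset F_k$. Writing such a point as $g=hl$ with $h\in J$ and $l\in L$, we see that $h\in J_k$. Hence $|J_k||L|\ge|F_k|/2$.
\end{proof}

We also need cutoff functions. For a finite set $S\subset G$, let $\rho_S(g)$ be the length of the shortest word in $S\cup S^{-1}$ representing $g$, with $\rho_S(g)=\infty$ if there is none. For $R>0$, put
\[
\chi_{S,R}(g)=\max\{0,\,1-\rho_S(g)/R\}.
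\]
This function has finite support, takes values in $[0,1]$, equals $1$ at $e$, and satisfies
\begin{equation}\label{cut}
|\chi_{S,R}(gs)-\chi_{S,R}(g)|\le1/R,\qquad g\in G,\ s\in S\cup S^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
We divide the argument into several claims. The first one, which corresponds to \cite[Claim~1]{BDP}, reduces part~(b) to part~(a).

\begin{Claim}\label{C1}
A nondegenerate shadowable equation of finite range has the Perron property in $\ell^\infty$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{C1}]
Let $\delta$ correspond to $\epsilon=1$ in Definition~\ref{shadow}, and let $\|z\|_\infty\le\delta$. The rows of $A$ are linearly independent elements of the space $V$ of finitely supported functions $G\to\R^d$. Hence some linear functional on $V$ takes on each row the corresponding entry of~$z$. Every linear functional on $V$ is given by a function $y\colon G\to\R^d$, and for this function $Ay=z$. Choose a solution $x$ of~\eqref{LE} with $\|y-x\|_\infty\le1$. Then $y-x$ is bounded and $A(y-x)=z$. A general bounded $z$ is handled by scaling.
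\end{proof}

The next claim plays the role that compactness has in~\cite{BDP}.

\begin{Claim}\label{C2}
Let $B$ be a square nondegenerate operator of the form~\eqref{LE} whose coefficients vanish for $s$ outside a finite set $S\ni e$. For a finite set $F\subset G$, the space
\[
N(F)=\{x\colon FS\to\R^d\ :\ (Bx)(g)=0\text{ for all }g\in F\}
\]
has dimension $d\,|FS\setminus F|$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{C2}]
The space is defined by $d|F|$ independent equations in $d|FS|$ unknowns, and $F\subset FS$.
\end{proof}

From now on, let $A$ have the Perron property in $\ell^q$ with constant~$C$, and write $\|\cdot\|=\|\cdot\|_q$. We have to show that $A$ is injective. Assume that $Av=0$ for some $v$ with $\|v\|=1$.

Put $\theta=1/(80C)$. By~\eqref{bc}, there is a finite set $S\ni e$ such that the operator
\[
(Bx)(g)=\sum_{s\in S}a_s(g)x(gs)
\]
satisfies $\|A-B\|\le\theta$. Then $\|Bv\|\le\theta$. By Lemma~\ref{pert}, $B$ is onto with Perron constant $2C$. In particular, its range contains all finitely supported functions, so $B$ is nondegenerate.

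\begin{Claim}\label{C3}
There is a finitely supported $\phi$ with $\|\phi\|=1$ and $\|B\phi\|\le4\theta$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{C3}]
It suffices to find a finitely supported $\psi$ with $\|\psi\|\ge1/2$ and $\|B\psi\|\le2\theta$. If $q<\infty$, any finitely supported $\psi$ with $\|\psi-v\|\le\min\{1/2,\theta/M\}$ will do.

If $q=\infty$, choose $g_0$ with $|v(g_0)|\ge1/2$, let $R=M/\theta$, and put $\chi=g_0\chi_{S,R}$ and $\psi=\chi v$. Then $\|\psi\|\ge1/2$ and
\[
(B\psi)(g)=\chi(g)(Bv)(g)+\sum_{s\in S}\bigl(\chi(gs)-\chi(g)\bigr)a_s(g)v(gs).
\]
By~\eqref{bc} and~\eqref{cut}, we have $\|B\psi\|\le\theta+M/R=2\theta$.
\end{proof}

Let $(F_k)$ be a F\o lner sequence.

\begin{Claim}\label{C4}
There is $c>0$ such that, for all large $k$, some space $Y_k$ of functions supported in $F_k$ satisfies $\dim Y_k\ge c|F_k|$ and
\[
\|By\|\le5\theta\|y\|,\qquad y\in Y_k.
\]
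\end{Claim}

\begin{proof}[Proof of Claim~\ref{C4}]
Put $E=(\supp\phi)S^{-1}$. For every $h\in G$, both $h\phi$ and $B(h\phi)$ are supported in $hE$, and
\[
\bigl(B(h\phi)\bigr)(hg)=\sum_{s\in S}a_s(hg)\phi(gs),\qquad g\in E.
\]
Let $H$ be the set in Definition~\ref{recurrent} which corresponds to $E\cup S$ and $\epsilon=\theta/|S|$. Then
\[
\|B(h\phi)\|\le\|B\phi\|+|S|\,\epsilon\,\|\phi\|\le5\theta,\qquad h\in H.
\]
Take $J_k$ and $c$ from Lemma~\ref{pack}, and let $Y_k$ be the span of the functions $h\phi$, $h\in J_k$. The sets $hE$, $h\in J_k$, are disjoint subsets of $F_k$. Hence $\dim Y_k=|J_k|$, and $y=\sum_{h\in J_k} t_h\,h\phi$ satisfies $\|y\|=\|t\|_q$ and $\|By\|\le5\theta\|t\|_q$.
\end{proof}

We can now finish the proof. Let $k$ be large and $y\in Y_k$. By the Perron property of $B$ and Claim~\ref{C4}, there is $u$ with $Bu=By$ and
\[
\|u\|\le2C\cdot5\theta\|y\|=\|y\|/8.
\]
Since $B(y-u)=0$, the restriction of $y-u$ to $F_kS$ belongs to $N(F_k)$. In the space $\ell^q(F_kS,\R^d)$, which contains $Y_k$, this restriction lies within $\|y\|/8$ of~$y$. Lemma~\ref{vol} and Claim~\ref{C2} give
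\[
c|F_k|\le\dim Y_k\le4d\,|F_kS\setminus F_k|.
\]
This is impossible for large $k$, because $(F_k)$ is a F\o lner sequence. Therefore $A$ is injective.
\end{proof}

\section{Proofs of the remaining theorems}\label{sec: rest}

For Theorem~\ref{T2} we use two classical results. Write $(R_sx)(g)=x(gs)$.

\begin{lemma}[Kesten~\cite{Kesten}]\label{kesten}
If $G$ is nonamenable, then there are $\lambda\in(0,1)$ and a finite set $S\subset G$ with $|S|\ge2$ such that $\sum_{s\in S}R_s$ has norm at most $\lambda|S|$ on $\ell^2(G)$.
\end{lemma}

\begin{lemma}[Kashin~\cite{Kashin}]\label{kashin}
There is a constant $\kappa$ such that, for every $d$, some subspace $Z\subset\R^d$ of codimension at most $d/3$ satisfies $\|\xi\|_2\le\kappa d^{-1/2}\|\xi\|_1$ for all $\xi\in Z$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $p\in[1,2)$ be the exponent conjugate to $q$, and use the $p$-norm on all finite dimensional spaces. Take $S$ and $\lambda$ from Lemma~\ref{kesten}. For $k\ge1$, put $d=|S|^k$ and $l=\lceil\lambda^kd\,\rceil$. Since $l/d\to0$ as $k\to\infty$ and $p<2$, we can fix $k$ so that
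\begin{equation}\label{small}
\kappa\,(l/d)^{1/p-1/2}\le1/8.
\end{equation}
Let $s_1,\dots,s_d$ be the products of $k$ elements of $S$, listed with repetitions. Then $\sum_iR_{s_i}=(\sum_{s\in S}R_s)^k$ has norm at most $l$ on $\ell^2(G)$.

Consider the bipartite multigraph with vertex set $G\times\{0,1\}$ in which the edge $(g,i)\in G\times\{1,\dots,d\}$ joins $(g,0)$ to $(gs_i,1)$.

\begin{Claim}\label{C5}
The edges in any finite set can be assigned to one of their endpoints in such a way that no vertex receives more than $l$ edges.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{C5}]
If the endpoints of a finite set of edges form the set $(U\times\{0\})\cup(V\times\{1\})$, then the number of these edges is at most
\[
\Bigl\langle\sum_iR_{s_i}1_V,1_U\Bigr\rangle\le l\sqrt{|U||V|}\le l\,(|U|+|V|).
\]
Now apply Hall's marriage theorem, with $l$ copies of each vertex.
\end{proof}

Let $Z$ be as in Lemma~\ref{kashin}, and let $\Phi\colon\R^d\to\R^r$ be a linear map with kernel $Z$, where $r\le d/3$. For $I\subset\{1,\dots,d\}$, denote by $\xi_I$ the restriction of $\xi\in\R^d$ to~$I$.

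\begin{Claim}\label{C6}
There is $L>0$ such that $\|\xi_I\|_p\le\frac18\|\xi\|_p+L\|\Phi\xi\|_p$ whenever $\xi\in\R^d$ and $|I|\le l$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{C6}]
For $\zeta\in Z$, H\"older's inequality and~\eqref{small} give
\[
\|\zeta_I\|_p\le l^{1/p-1/2}\|\zeta\|_2\le l^{1/p-1/2}\,\kappa\,d^{-1/2}\,d^{1-1/p}\|\zeta\|_p\le\tfrac18\|\zeta\|_p.
\]
Every $\xi$ can be written as $\zeta+\zeta'$ with $\zeta\in Z$ and $\|\zeta'\|_p\le L'\|\Phi\xi\|_p$, where $L'$ depends only on~$\Phi$. Hence
\[
\|\xi_I\|_p\le\tfrac18\|\zeta\|_p+\|\zeta'\|_p\le\tfrac18\|\xi\|_p+\tfrac98L'\|\Phi\xi\|_p.\qedhere
\]
\end{proof}

We regard $u\colon G\to\R^d$ as a function on the edges. Its values at the edges incident with a vertex $\nu$ form a vector $u_\nu\in\R^d$, namely
\[
u_{(g,0)}=u(g),\qquad u_{(g,1)}=\bigl(u(gs_i^{-1})_i\bigr)_{i=1}^d.
\]
Put $n=2r<d$, and define an autonomous operator of finite range by
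\[
(Tu)(g)=\bigl(\Phi u_{(g,0)},\Phi u_{(g,1)}\bigr)\in\R^n.
\]
Let $u$ have finite support. Apply Claim~\ref{C5} to the edges on which $u$ does not vanish, and let $I(\nu)$ be the set of indices of the edges assigned to~$\nu$. Each of these edges is assigned to exactly one vertex and is incident with exactly two. By Claim~\ref{C6} and Minkowski's inequality,
\[
\|u\|_p=\Bigl(\sum_\nu\|(u_\nu)_{I(\nu)}\|_p^p\Bigr)^{1/p}
\le\frac{2^{1/p}}8\|u\|_p+L\|Tu\|_p.
\]
Thus $\|Tu\|_p\ge\frac3{4L}\|u\|_p$, and by density this holds on all of $\ell^p(G,\R^d)$. A small perturbation of $T$ is still bounded below. We may therefore replace $\Phi$ by a nearby rational matrix and clear denominators, so that $T$ has integer coefficients. By duality, $T^\top$ maps $\ell^q(G,\R^n)$ onto $\ell^q(G,\R^d)$. This proves~(a).

For~(b), write $\R^d=\R^n\times\R^{d-n}$ and put $B(x,x')=T^\top x$. The square operator $B$ is onto $\ell^q(G,\R^d)$, with some Perron constant $C$, and $Bv=0$ for some nonzero $v\in\ell^q(G,\R^d)$. Choose an integer $j>\max\{1,2C\}$ and let
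\[
A=\Id+jB.
\]
By Lemma~\ref{pert}, $A/j$ is onto with Perron constant $2C$. If it were injective, then $\|v\|_q\le2C\|Av\|_q/j=(2C/j)\|v\|_q$, which is false. Thus $A$ has a nonzero solution in~$\ell^q$.

Finally, suppose that $A$ or $A^\top$ annihilates a nonzero finitely supported function~$x$. As the coefficients are integers, we may assume that the entries of $x$ are integers with greatest common divisor~$1$. But $x=-jBx$ or $x=-jB^\top x$, so all entries are divisible by~$j$. This contradiction shows that $A$ and $A^\top$ are nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $S\ni e$ be a finite set outside which the coefficients vanish, and let $\mathcal K$ be the space of bounded real solutions of Eq.~\eqref{LE}. Reduction modulo $1$ maps $\mathcal K$ into $X_A$. Conversely,
\begin{equation}\label{lift}
\text{if $\|x\|_\infty<1/M$ and $x\bmod1\in X_A$, then $x\in\mathcal K$,}
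\end{equation}
because the entries of $Ax$ are integers of modulus less than~$1$. The next two claims are essentially known (see~\cite{DS} and~\cite{Mey}) and do not use amenability.

\begin{Claim}\label{C7}
The action on $X_A$ is expansive if and only if $\mathcal K=\{0\}$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{C7}]
If $0\ne v\in\mathcal K$, then for small $t>0$ the point $tv\bmod1$ is nonzero and its orbit stays within $t\|v\|_\infty$ of~$0$. Conversely, if $x\ne0$ and $\sup_gD(gx,0)\le w_e/(2M)$, then $|x(g)|\le1/(2M)$ for all~$g$. By~\eqref{lift}, $x$ lifts to a nonzero element of~$\mathcal K$.
\end{proof}

\begin{Claim}\label{C8}
If Eq.~\eqref{LE} has the Perron property in $\ell^\infty$, then the action on $X_A$ has the shadowing property.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{C8}]
Let $C$ be a Perron constant and $\epsilon>0$. Choose a finite symmetric set $W\supset S$ with $\sum_{h\notin W}w_h\le\epsilon/2$, and put $\delta'=\epsilon/(2CM+2)$ and $\delta=w_e\delta'$. Given a family satisfying~\eqref{po}, let $y(g)=x_{g^{-1}}(e)$. We apply~\eqref{po} with $h^{-1}$ and $g^{-1}$ in place of $s$ and $g$, and look at the coordinate~$e$. This gives
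\begin{equation}\label{near}
|y(gh)-x_{g^{-1}}(h)|\le\delta',\qquad g\in G,\ h\in W.
\end{equation}
Since $(Ax_{g^{-1}})(e)=0$, it follows that $Ay=z\bmod1$ for a real function $z$ with $\|z\|_\infty\le M\delta'$. Choose $u$ with $Au=z$ and $\|u\|_\infty\le CM\delta'$. Then $x=y-u\bmod1$ belongs to $X_A$. By~\eqref{near}, we have $|x(g^{-1}h)-x_g(h)|\le(CM+1)\delta'=\epsilon/2$ for $h\in W$. Hence $D(gx,x_g)\le\epsilon$ for every~$g$.
\end{proof}

Let $(F_k)$ be a F\o lner sequence, and let $\mathcal K_k$ be the space of restrictions of the elements of $\mathcal K$ to~$F_k$.

\begin{Claim}\label{C9}
If the action has the shadowing property and $\mathcal K\ne\{0\}$, then there is $c'>0$ such that $\dim\mathcal K_k\ge c'|F_k|$ for all large~$k$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{C9}]
After a translation and a normalization, we have $v\in\mathcal K$ with $\|v\|_\infty=1$ and $|v(e)|\ge1/2$. Put $\eta=1/(4M)$, and let $W$ and $\delta$ correspond to $\epsilon=w_e\eta/16$ in Definition~\ref{action}. Let $\chi=\chi_{W,R}$ with $R=2/\delta$, and put $\phi=\chi v$, so that $\|\phi\|_\infty\ge1/2$. Apply Lemma~\ref{pack} with $H=G$ and $E=\supp\chi$.

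Fix $k$ and numbers $t_h\in[-1,1]$, $h\in J_k$. Define
\[
y=\sum_{h\in J_k}t_h\,h\phi,\qquad
v_g=\sum_{h\in J_k}t_h\,\chi(h^{-1}g)\,hv\in\mathcal K\quad(g\in G).
\]
The sum defining $v_g$ has at most one nonzero term, and $v_g(g)=y(g)$. By~\eqref{cut}, we have $\|v_g-v_{gs^{-1}}\|_\infty\le2/R=\delta$ for $s\in W$. Consequently, the points
\[
x_g=g(\eta\,v_{g^{-1}})\bmod1
\]
of $X_A$ satisfy~\eqref{po}. Let $x\in X_A$ be a point with $D(gx,x_g)\le\epsilon$ for all~$g$. Since $(g^{-1}x)(e)=x(g)$ and $x_{g^{-1}}(e)=\eta y(g)\bmod1$, we can write $x=\eta\tilde x\bmod1$ with $\|\tilde x-y\|_\infty\le1/16$. As $\|\eta\tilde x\|_\infty\le17\eta/16<1/M$, it follows from~\eqref{lift} that $\tilde x\in\mathcal K$.

Now $\|y\|_\infty=\|\phi\|_\infty\max_h|t_h|\ge\frac12\max_h|t_h|$. By scaling, every $y$ in the span of the functions $h\phi$, $h\in J_k$, lies within $\|y\|_\infty/8$ of $\mathcal K_k$ in $\ell^\infty(F_k,\R^d)$. Lemmas~\ref{vol} and~\ref{pack} give $\dim\mathcal K_k\ge|J_k|/4\ge c|F_k|/4$ for large~$k$.
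\end{proof}

Suppose that the action has the shadowing property and is not expansive. By Claims~\ref{C7} and~\ref{C9}, $n_k:=\dim\mathcal K_k\ge c'|F_k|$ for large~$k$. Choose $n_k$ scalar coordinates over $F_k$ on which $\mathcal K_k$ projects onto $\R^{n_k}$. On these coordinates $X_A$ projects onto $\T^{n_k}$. Hence, for every integer $j\ge2$, there are $j^{n_k}$ points of $X_A$ any two of which satisfy $D(gx,gx')\ge w_e/j$ for some $g\in F_k^{-1}$. Computing the topological entropy along the left F\o lner sequence $(F_k^{-1})$, we find that it is at least $c'\log j$. As $j$ is arbitrary, (a) follows.

Now let the equation be square and nondegenerate. Every element of $\mathcal K_k$ is the restriction of an element of the space $N(F_k)$ of Claim~\ref{C2}, with $B=A$. Thus $\dim\mathcal K_k\le d\,|F_kS\setminus F_k|=o(|F_k|)$. By Claims~\ref{C7} and~\ref{C9}, shadowing implies expansivity. It is known that, on any countable group, a square autonomous equation without nonzero bounded solutions is hyperbolic in $\ell^\infty$; see \cite[Theorem~3.2]{DS} and~\cite{Choi1} for $d=1$, and \cite[Sec.~3]{CL} for matrices. Hence expansivity implies hyperbolicity. By Claim~\ref{C8}, hyperbolicity implies shadowing. This proves~(b).
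\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Theorem~\ref{T1} gives (i)$\Rightarrow$(ii). An operator $A$ is bounded below on $\ell^p$ if and only if $A^\top$ is onto $\ell^q$, and $A$ is invertible if and only if $A^\top$ is. Hence (ii)$\Leftrightarrow$(iii). If (iv) fails, then adding $d-n$ zero columns produces a square operator which is onto but not injective. Hence (ii)$\Rightarrow$(iv). Theorem~\ref{T2}(a) gives (iv)$\Rightarrow$(i), and Theorem~\ref{T3}(b) gives (i)$\Rightarrow$(v). Finally, let $G$ be nonamenable, and take $A$ from Theorem~\ref{T2}(b) with exponent~$\infty$. By Claims~\ref{C7} and~\ref{C8}, the action on $X_A$ has the shadowing property and is not expansive. Hence (v)$\Rightarrow$(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Let $\mathcal B$ be the space of bounded real functions on $\R$ with the supremum norm. For $i=1,2,3$, put $I_i=[(i-1)/3,\,i/3)$ and define isometries of $\mathcal B$ by
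\[
(\tau_if)(t)=f(3t-i+1),\qquad \sigma_if=(1-2\cdot1_{I_i})f.
\]
Let $G$ be the group which they generate, and let $\sigma_0=e$. Each $g\in G$ has the form $f\mapsto\omega\cdot(f\circ\beta)$, where $\omega$ takes the values $\pm1$ and $\beta$ is an affine bijection of~$\R$. The map $g\mapsto\beta^{-1}$ is a homomorphism with solvable image and abelian kernel. Thus $G$ is solvable, and hence amenable.

For $0\le j\le3$ and $1\le i\le3$, put $\epsilon_{ji}=-1$ if $i=j$ and $\epsilon_{ji}=1$ otherwise. Define
\[
(Tu)_j(g)=\sum_{i=1}^3\epsilon_{ji}\,u(g\tau_i)-u(g\sigma_j),\qquad j=0,1,2,3,
\]
and use the $1$-norm on $\R^4$.

\begin{Claim}\label{C10}
We have $\|Tu\|_1\ge2\|u\|_1$ for all $u\in\ell^1(G,\R)$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{C10}]
For real numbers $\xi_1,\xi_2,\xi_3$, put $\zeta_j=\sum_i\epsilon_{ji}\xi_i$. Then
\begin{equation}\label{hl}
\sum_{j=0}^3|\zeta_j|\ge2\sum_{i=1}^3|\xi_i|.
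\end{equation}
Indeed, the numbers $\pm\zeta_j$ run through all eight sums $\pm\xi_1\pm\xi_2\pm\xi_3$, so we may assume that all $\xi_i\ge0$. In that case $\sum_j\zeta_j=2\sum_i\xi_i$ gives~\eqref{hl}. We apply~\eqref{hl} with $\xi_i=u(g\tau_i)$ and sum over~$g$. This yields $\|Tu\|_1\ge6\|u\|_1-4\|u\|_1$.
\end{proof}

Assume that $P\colon\ell^1(G,\R^4)\to\ell^1(G,\R)$ is a bounded operator with $PT=\Id$. Each column of the matrix of $P$ has $\ell^1$-norm at most $\|P\|$. For a finitely supported function $U\colon G\to\mathcal B$, define $TU$ by the same formula as above. By linearity, $U$ is recovered from $TU$ by the matrix of $P$, and therefore
\begin{equation}\label{vec}
\sum_{g\in G}\|U(g)\|_{\mathcal B}\le\|P\|\sum_{g\in G}\sum_{j=0}^3\|(TU)_j(g)\|_{\mathcal B}.
\end{equation}

The function $v=1_{[0,1)}$ satisfies $\tau_iv=1_{I_i}$, and so
\begin{equation}\label{ref}
\sum_{i=1}^3\epsilon_{ji}\,\tau_iv=\sigma_jv,\qquad j=0,1,2,3.
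\end{equation}
Let $(F_k)$ be a F\o lner sequence. Put $U(g)=gv$ for $g\in F_k$ and $U(g)=0$ otherwise. The left-hand side of~\eqref{vec} then equals $|F_k|$. Let $\Sigma$ consist of the seven elements $\tau_i$ and~$\sigma_j$. By~\eqref{ref}, $(TU)(g)=0$ unless $g\Sigma$ meets both $F_k$ and its complement. The number of such points $g$ is at most
\[
\sum_{s,s'\in\Sigma}|F_ks^{-1}s'\setminus F_k|=o(|F_k|),
\]
and each of them contributes at most $16$ to the double sum in~\eqref{vec}. For large $k$ this is a contradiction, so $T$ has no bounded left inverse.

By Claim~\ref{C10} and duality, $T^\top$ is onto $\ell^\infty(G,\R)$. The transpose of a right inverse of $T^\top$ over $\ell^1(G)$ would be a bounded left inverse of~$T$. Hence no such right inverse exists.
\end{proof}

\end{document}
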